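\documentclass[a4paper]{article}
\usepackage{a4,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\Rn}{{\mathbf{R}^n}}
\newcommand{\Om}{\Omega}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\Wsp}{W^{s,p}}
\newcommand{\Wloc}{W^{s,p}_{\rm loc}}
\newcommand{\Vo}{V^{s,p}_0}
\newcommand{\Lt}{L^{p-1}_{sp}(\Rn)}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\setm}{\setminus}
\newcommand{\bdy}{\partial}
\newcommand{\csp}{\operatorname{cap}_{s,p}}
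\newcommand{\Lipc}{\operatorname{Lip}_c}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\begin{document}

\title{Accessible boundary points and singular solutions\\
for nonlocal nonlinear Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
We determine where solutions of fractional $(s,p)$-Laplace type equations
with measurable kernels can have boundary singularities, in arbitrary
bounded open sets and for all $0<s<1<p<\infty$.
A boundary point is the pole of a nontrivial solution with zero exterior data
if and only if a Wiener type integral, which does not involve the kernel,
diverges. We call such points accessible, and show that the positive
solution with a given accessible pole is unique up to a constant factor.
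A compact part of the boundary is removable, for solutions of any sign and
with no growth assumption, if and only if it has no accessible point.
The same test at infinity characterizes the unbounded open sets in which the
Phragm\'en--Lindel\"of principle holds.
}

\section{Introduction}

This paper is about boundary singularities of solutions to $\LL u=0$, where
\[
\LL u(x)=2\,\mathrm{p.v.}\int_{\Rn}|u(x)-u(y)|^{p-2}(u(x)-u(y))k(x,y)\,dy .
\]
Here $n\ge1$, $0<s<1<p<\infty$, and the kernel $k$ is only assumed to be
measurable and symmetric with
\begin{equation}\label{eq-k}
\Lambda^{-1}\le k(x,y)|x-y|^{n+sp}\le\Lambda .
\end{equation}
The model case $\Lambda=1$ is the fractional $p$-Laplacian.
In this introduction $\Om\subset\Rn$ is a nonempty open set, which is bounded
except in Theorem~\ref{thm-infty}. It need not be connected.

The Wiener criterion of Kim--Lee--Lee~\cite{KLL} tells at which boundary
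points Dirichlet data \emph{can} be attained.
Bj\"orn--Bj\"orn--Kim~\cite{BBK2} divided the remaining points into semiregular
and strongly irregular ones, and related the former to removable singularities.
We ask the complementary question: at which boundary points \emph{must} a
boundary condition be imposed in order to determine the solution?

For a compact set $K\subset\bdy\Om$, let $\HH(K)$ consist of all $\LL$-harmonic
functions $u$ in $\Om$ such that $u=0$ in $\Om^c$ and
\[
\eta u\in\Vo(\Om)\quad\text{for all }\eta\in\Lipc(\Rn\setm K).
\]
Thus $u$ has zero boundary values in the Sobolev sense away from $K$.
Near $K$ we only have the integrability of $|u|^{p-1}$, without which
$\LL u$ is not defined. Positive functions in $\HH(\{x_0\})$ are the
nonlinear counterparts of Martin kernels.

For the linear operator $(-\Delta)^s$,
Bogdan--Kulczycki--Kwa\'snicki~\cite[Theorems~2 and~3]{BKK} discovered that
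some boundary points carry no such function, while all the others carry
exactly one, up to a factor. They called the latter points accessible and
identified them by an integral of the expected exit time of the stable process.
See Kim--Song--Vondra\v{c}ek~\cite{KSV} for other linear operators.
This theory rests on Green functions and superposition, which are not
available when $p\ne2$.

We shall describe the accessible points directly in terms of $\Om$.
Fix $0<\gamma\le\gamma_0$, with $\gamma_0=\gamma_0(n,s,p)$ as in
Section~\ref{sect-cap}, and define the \emph{capacitary distance} from
$x\in\Om$ to the complement by
\begin{equation}\label{eq-rho}
\rho(x)=\inf\{r>0:\csp(\overline{B(x,r)}\setm\Om,B(x,2r))\ge\gamma r^{n-sp}\}.
\end{equation}
We let $\rho=0$ in $\Om^c$. For $z\in\Rn$ and measurable $E\subset\Rn$, put
\begin{equation}\label{eq-W}
W_z(E)=\int_E\min\biggl\{\frac{\rho(x)}{|x-z|},1\biggr\}^{sp}\frac{dx}{|x-z|^n}.
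\end{equation}
A point $x_0\in\bdy\Om$ is \emph{accessible} if $W_{x_0}(B(x_0,1))=\infty$,
and \emph{inaccessible} otherwise.
If $sp>n$, or if $\Om^c$ satisfies a capacity density condition, then $\rho$
can be replaced by the usual distance to $\Om^c$, see Section~\ref{sect-ex}.
Our first main result is the following.

\begin{thm}\label{thm-main}
\textup{(Dichotomy)} Let $x_0\in\bdy\Om$.
\begin{enumerate}
\item\label{m-a} If $x_0$ is inaccessible, then $\HH(\{x_0\})=\{0\}$.
\item\label{m-b} If $x_0$ is accessible, then $\HH(\{x_0\})$ contains a function
which is positive in $\Om$, and every nonnegative function in $\HH(\{x_0\})$
is a constant multiple of it.
\end{enumerate}
\end{thm}

In particular, the set of possible poles is the same for all kernels
satisfying~\eqref{eq-k}, and accessibility does not depend on $\gamma$.
Inaccessible points are regular, by Proposition~\ref{prop-reg}.
So the trichotomy in~\cite{BBK2} is refined into four classes: semiregular,
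strongly irregular, accessible regular, and inaccessible points.

In the linear theory, one passes from points to sets by integrating Martin
kernels. Although there is no such representation here, removability of a
set is still decided point by point. This is our second main result.

\begin{thm}\label{thm-remove}
Let $K\subset\bdy\Om$ be compact. Then $\HH(K)=\{0\}$ if and only if $K$
contains no accessible point.
\end{thm}

Such a set $K$ can have positive capacity, see Example~\ref{ex-shells}.
A local version for subsolutions is given in Theorem~\ref{thm-local}.
It leads to the following answer to the question above.

\begin{thm}\label{thm-max}
Let $g\in C(\Rn)$ and let $u$ be a subsolution in $\Om$ with $u\le g$ a.e.\ in
$\Om^c$. If
\begin{equation}\label{eq-limsup}
\esslimsup_{\Om\ni x\to x_0}u(x)\le g(x_0)
\end{equation}
for every accessible $x_0\in\bdy\Om$, then \eqref{eq-limsup} holds for every
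$x_0\in\bdy\Om$. If moreover $g\equiv0$, then $u\le0$ a.e.
\end{thm}

When all boundary points are regular, not a single accessible point can be
left out, see Remark~\ref{rmk-sharp}.
For unbounded sets we obtain a necessary and sufficient condition for the
Phragm\'en--Lindel\"of principle, together with a Liouville theorem.

\begin{thm}\label{thm-infty}
Let $\Om$ be an unbounded open set, and let $\HH(\infty)$ consist of the
$\LL$-harmonic functions $u$ in $\Om$ with $u=0$ in $\Om^c$ and
$\eta u\in\Vo(\Om)$ for all $\eta\in\Lipc(\Rn)$.
\begin{enumerate}
\item\label{i-a} If $W_0(\Rn\setm B(0,1))<\infty$, then $\HH(\infty)=\{0\}$.
More generally, $u\le0$ a.e.\ for every subsolution $u$ in $\Om$ such that
$\eta u_+\in\Vo(\Om)$ for all $\eta\in\Lipc(\Rn)$.
\item\label{i-b} If $W_0(\Rn\setm B(0,1))=\infty$, then $\HH(\infty)$ contains a
function which is positive in $\Om$, and every nonnegative function in
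$\HH(\infty)$ is a constant multiple of it.
\end{enumerate}
\end{thm}

For $p\ne2$, the earlier results known to us concern special geometries.
Kim--Lee~\cite{KL-sing} treated interior singularities,
Biswas--Quaas~\cite{BQ} studied fundamental solutions of the fractional
$p$-Laplacian in cones, and Del Pezzo--Quaas~\cite{DQ} constructed solutions
blowing up on the boundary of $C^2$ domains.
Nystr\"om~\cite{Ny} proved boundary Harnack inequalities in Reifenberg flat
domains. For the local $p$-Laplacian, the Martin boundary problem was studied
in Lipschitz domains by Lewis--Nystr\"om~\cite{LN}.
We have not found the test~\eqref{eq-W} in the linear literature either.
However, $(-\Delta)^{1/2}$ is related by harmonic extension to Denjoy domains,
for which other tests were given by Benedicks~\cite{Ben},
Carleson--Totik~\cite{CT} and Carroll--Gardiner~\cite{CG}.

The proofs have three ingredients. The first is a two-sided estimate for
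torsion functions in terms of $\rho$.
The second is a comparison lemma (Lemma~\ref{lem-comp}), obtained by a
De Giorgi iteration in which the levels are multiples of a supersolution.
It yields a nonlinear version of the factorization in~\cite[Lemma~7]{BKK},
and is also the key to uniqueness.
The third is that $u^{p-1}$ then satisfies a \emph{linear} integral inequality
near the singular set. Together with Baire's theorem, this inequality takes
over the role of the Martin representation.

Section~\ref{sect-prel} contains notation and basic facts on subsolutions.
The first two ingredients are developed in Sections~\ref{sect-cap}
and~\ref{sect-comp}. Section~\ref{sect-inacc} deals with inaccessible points
and removability, and Section~\ref{sect-acc} with existence and uniqueness at
accessible points. Theorem~\ref{thm-infty} is proved in
Section~\ref{sect-infty}, and Section~\ref{sect-ex} gives examples.

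\section{Sobolev spaces and subsolutions}\label{sect-prel}

\emph{From now on, $\Om\subset\Rn$ is a nonempty open set, which is not assumed
to be bounded unless we say so. The constants in $\lesssim$, $\gtrsim$ and
$\simeq$ depend only on $n$, $s$, $p$, $\Lambda$ and $\gamma$, unless other
parameters are mentioned.}

\medskip

We write $B_r=B(0,r)$, $tB(z,r)=B(z,tr)$ and
\[
\sigma=n+sp,\quad q=\min\{1,p-1\},\quad J(t)=|t|^{p-2}t,\quad
\delta u=u(x)-u(y),\quad d\nu=k\,dy\,dx.
\]
We will often use the elementary estimate
\begin{equation}\label{eq-J}
|J(a)-J(b)|\simeq(|a|+|b|)^{p-2}|a-b|\le(|a|+|b|)^{p-1-q}|a-b|^q .
\end{equation}
For $0<\theta<1$ and $M>0$ it implies that
\begin{equation}\label{eq-gain}
J(h-a)-J(h-b)\ge c(p,\theta,M)\,b^{p-1}
\quad\text{if }0\le a\le\theta b\text{ and }0\le h\le Mb.
\end{equation}

Let $G$ be open. The space $\Wsp(G)$ consists of all $u\in L^p(G)$ with
\[
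[u]_G^p:=\int_G\int_G\frac{|\delta u|^p}{|x-y|^\sigma}\,dy\,dx<\infty,
\]
and $[u]=[u]_{\Rn}$. See Di Nezza--Palatucci--Valdinoci~\cite{DNPV} for the
Sobolev and compact embeddings. The closure of $C_c^\infty(G)$ in $\Wsp(\Rn)$
is denoted by $\Vo(G)$. It is a lattice, it is stable under multiplication by
bounded Lipschitz functions, and it contains each $v\in\Wsp(\Rn)$ such that
$0\le v\le u$ for some $u\in\Vo(G)$, cf.\ \cite[Section~2]{BBK3}.
For a ball $B=B(z,r)$ we let
\[
T(u;B)=\int_{\Rn}\frac{|u(y)|^{p-1}}{(r+|y-z|)^\sigma}\,dy .
\]
The tail space $\Lt$ is defined by $T(u;B_1)<\infty$.

Let $u\in\Wloc(G)\cap\Lt$ and $\lambda\in\mathbf{R}$. We say that
$\LL u\ge\lambda$ in $G$ if
\begin{equation}\label{eq-weak}
\E(u,\phi):=\iint J(\delta u)\,\delta\phi\,d\nu\ge\lambda\int\phi\,dx
\quad\text{for all }0\le\phi\in C_c^\infty(G),
\end{equation}
and similarly for $\le$ and $=$. For $\lambda=0$ this defines
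\emph{supersolutions}, \emph{subsolutions} and \emph{solutions}.
Each solution has a representative which is continuous in $G$, see
Di Castro--Kuusi--Palatucci~\cite{DCKP}, and this representative is called
\emph{$\LL$-harmonic}.
If also $u\in\Wloc(G')$ for some open $G'$, then by density \eqref{eq-weak}
extends to all nonnegative $\phi\in\Vo(G)$ with $\supp\phi\Subset G'$.
The class of kernels~\eqref{eq-k} is preserved by translations and dilations,
so a given ball can always be normalized to $B_1$.

\begin{deff}
A function $u$ \emph{vanishes on $G\setm\Om$} if $\eta u\in\Vo(\Om)$ for all
$\eta\in\Lipc(G)$. By $\Sub(G)$ we denote the class of nonnegative $u\in\Lt$
which are subsolutions in $G\cap\Om$ and vanish on $G\setm\Om$.
\end{deff}

Both properties are local in $G$, by partitions of unity, and they imply that
$u\in\Wloc(G)$. The next three lemmas are essentially standard.

\begin{lem}\label{lem-sub}
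If $u$ is a subsolution in $G$, or if $u\in\Sub(G)$, then $u_+$ is a
subsolution in $G$.
\end{lem}

\begin{proof}
Let $0\le\phi\in C_c^\infty(G)$, $t>0$ and $h=\min\{u_+/t,1\}$.
In both cases $\phi h$ is an admissible test function, so $\E(u,\phi h)\le0$.
If $u(x)>u(y)$, then considering the cases $u(y)>0$ and $u(y)\le0$ shows that
$J(\delta u)\,\delta(\phi h)\ge J(\delta u_+)h(x)\,\delta\phi$.
As $t\to0$, we have $h(x)\to1$ whenever $\delta u_+>0$.
Symmetry and dominated convergence give $\E(u_+,\phi)\le0$.
\end{proof}

\begin{lem}\label{lem-sup}
If $B=B(z,r)$ and $u\in\Sub(2B)$, then
\[
\esssup_B u+r^{s-n/p}[u]_B\lesssim(r^{sp}T(u;B))^{1/(p-1)}.
\]
\end{lem}

\begin{proof}
Let $B=B_1$ and $T(u;B)=1$. By Lemma~\ref{lem-sub}, $u$ is a subsolution in
$B_2$. The local boundedness estimate (\cite[Theorem~1.1]{DCKP}, see also
Kim--Lee~\cite[Section~3]{KL-orlicz}) says that
\[
\esssup_{B(x,t)}u\lesssim(t^{sp}T(u;B(x,t)))^{1/(p-1)}
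+\biggl(t^{-n}\int_{B(x,2t)}u^p\,dy\biggr)^{1/p}
\quad\text{if }B(x,2t)\Subset B_2.
\]
With $m(a)=\esssup_{B_a}u$ and $\frac32\le a<b\le\frac74$, we get
\[
m(a)\le C(b-a)^{-n/(p-1)}+C((b-a)^{-n}m(b))^{1/p}
\le\tfrac12m(b)+C'(b-a)^{-n/(p-1)}.
\]
The usual iteration gives $m(\frac32)\lesssim1$. The Caccioppoli inequality
in~\cite{DCKP}, obtained by testing with $\eta^pu$ for a cutoff function
$\eta$ supported in $B_{5/4}$, then gives $[u]_B\lesssim1$.
\end{proof}

\begin{lem}\label{lem-cpt}
Let $G_1\subset G_2\subset\dots$ be open sets with union $G$, where $|G^c|=0$.
Let $u_j\in\Sub(G_j)$ be solutions in $G_j\cap\Om$ with $T(u_j;B_1)=1$.
Assume that for each $\eps>0$ there is a compact $F\subset G$ with
$\limsup_{j}T(u_j\chi_{F^c};B_1)\le\eps$.
Then there is $u\in\Sub(G)$ which is a solution in $G\cap\Om$ and has
$T(u;B_1)=1$.
\end{lem}

\begin{proof}
If $2B\Subset G$, then $u_j$ is eventually bounded in
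$L^\infty(B)\cap\Wsp(B)$, by Lemma~\ref{lem-sup}. So a subsequence converges
a.e.\ to some $u$. Since $\Vo(\Om)$ is weakly closed, $u$ vanishes on
$G\setm\Om$. Bounded convergence on $F$ and the last assumption show that
$u_j^{p-1}\to u^{p-1}$ in $L^1((1+|y|)^{-\sigma}dy)$.

Let $\phi\in C_c^\infty(\frac12B\cap\Om)$. On $B\times B$, the functions
$J(\delta u_j)$ are bounded in $L^{p/(p-1)}(\nu)$ and converge a.e., and hence
weakly, to $J(\delta u)$. The rest of the integral $\E(u_j,\phi)$ converges
because of the $L^1$-convergence above. Thus $\E(u,\phi)=0$, and a partition
of unity concludes the proof.
\end{proof}

\section{Capacities and torsion functions}\label{sect-cap}

For compact $F\subset G$, the \emph{condenser capacity} $\csp(F,G)$ is the
infimum of $[\psi]^p$ over all $\psi\in C_c^\infty(G)$ with $\psi\ge1$ on $F$.
We call a ball $B=B(x,r)$ \emph{free} if
\[
\csp(\overline B\setm\Om,2B)<\gamma r^{n-sp}.
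\]
This is an open condition on $(x,r)$, since a slightly larger multiple of an
admissible $\psi$ is admissible for all nearby balls. Hence $\rho$ is lower
semicontinuous in $\Om$. Also, $\rho\ge\dist(\,\cdot\,,\Om^c)$, and $B(x,r)$
is free whenever $r<\rho(x)$. (We allow $\rho(x)=\infty$.)

By the fractional Poincar\'e inequality $\|\psi\|_{L^p}^p\le Cr^{sp}[\psi]^p$,
we can fix $\gamma_0=\gamma_0(n,s,p)$ so that
\begin{equation}\label{eq-gamma}
|\{\psi\ge\tfrac12\}|\le\tfrac12|\tfrac12B|
\quad\text{if }\psi\in C_c^\infty(2B)\text{ and }[\psi]^p<\gamma_0r^{n-sp}.
\end{equation}

The \emph{torsion function} $\tau_B$ is the minimizer of
$\frac1p\E(\tau,\tau)-\int\tau\,dx$ over $\Vo(B\cap\Om)$. It is nonnegative
and satisfies $\LL\tau_B=1$ in $B\cap\Om$.
The following estimates use Maz$'$ya's capacitary Poincar\'e
inequality~\cite{Maz}. For the Laplacian, related bounds were obtained from
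Hardy's inequality by van den Berg--Carroll~\cite{vdBC}.

\begin{lem}\label{lem-torsion}
Let $B$ be a ball of radius $r$. Then
\begin{enumerate}
\item\label{t-a} $\tau_B^{p-1}\lesssim r^{sp}$ a.e., and
$[\tau_B]^p\simeq\int\tau_B\,dx$,
\item\label{t-b} $\int\tau_B^{p-1}\,dx\gtrsim r^\sigma$ if $B$ is free,
\item\label{t-c} $\int\tau_B^{p-1}\,dx\lesssim\int_B\min\{\rho,r\}^{sp}\,dx$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $r=1$. Let $\tau=\tau_B$ and $m(l)=|\{\tau>l\}|$.

\ref{t-a} Testing with $\tau$ gives the second claim. Testing with
$(\tau-l)_+$ and using the Sobolev and H\"older inequalities gives
$\int_l^\infty m(t)\,dt\lesssim m(l)^{1+\beta}$ for some $\beta>0$.
This differential inequality implies that $m(l)=0$ for some $l\simeq1$.

\ref{t-b} Take $\psi$ as in~\eqref{eq-gamma} with $\psi\ge1$ on
$\overline B\setm\Om$, and a fixed cutoff function $0\le\eta\le1$ in
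$\Lipc(B)$ which is $1$ on $\frac12B$. Then
$\phi=\min\{\eta,(3-4\psi)_+\}\in\Lipc(B\cap\Om)$ has $[\phi]\lesssim1$ and
equals $1$ on at least half of $\frac12B$. Thus
\[
1\lesssim\int\phi\,dx=\E(\tau,\phi)\lesssim[\tau]^{p-1}.
\]
By~\ref{t-a}, we have $\int\tau\,dx\gtrsim1$ and $\tau\lesssim1$. So
$\tau\gtrsim1$ on a set of measure $\gtrsim1$.

\ref{t-c} Let $\phi\in C_c^\infty(\Om)$ and let $U$ be a ball of radius $t$
which is not free. Then
\begin{equation}\label{eq-Mazya}
\int_{2U}|\phi|^p\,dx\lesssim t^{sp}[\phi]_{2U}^p .
\end{equation}
Indeed, let $t=1$, let $a$ be the mean of $\phi$ over $2U$, and fix
$\eta\in C_c^\infty(\frac32U)$ with $\eta=1$ on $U$. Since $\eta(a-\phi)=a$ on
$\overline U\setm\Om$, the Poincar\'e inequality yields
$\gamma|a|^p\le[\eta(a-\phi)]^p\lesssim[\phi]_{2U}^p$, and
\eqref{eq-Mazya} follows. Besicovitch's covering theorem and density now show
that
\[
\int_{\{\rho<t\}}|\phi|^p\,dx\lesssim t^{sp}[\phi]^p
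\quad\text{for all }\phi\in\Vo(\Om)\text{ and }t>0.
\]
We apply this with $t^{sp}=\eps l^{p-1}$ and $\phi=\min\{(\tau-l)_+,l\}$,
for which $[\phi]^p\lesssim\E(\tau,\phi)\le lm(l)$. This gives
\[
m(2l)\le|\{x\in B:\rho(x)^{sp}\ge\eps l^{p-1}\}|+C\eps m(l).
\]
If $\eps$ is small, then by~\ref{t-a} the left-hand side is zero when
$\eps l^{p-1}>1$, and so $\rho$ may be replaced by $\min\{\rho,1\}$.
Integrating against $l^{p-2}\,dl$, and fixing $\eps$ so small that the last
term can be absorbed, proves~\ref{t-c}.
\end{proof}

\begin{lem}\label{lem-balls}
Let $A\subset\Rn\setm\{0\}$ be bounded and measurable. Then there are pairwise
disjoint free balls $U_i=B(x_i,r_i)$, with $x_i\in A$ and $r_i\le\frac14|x_i|$,
such that $W_0(A)\lesssim\sum_i(r_i/|x_i|)^\sigma$.
\end{lem}

\begin{proof}
For $x\in A\cap\Om$, let $r_x=\frac14\min\{\rho(x),|x|\}$. The balls $B(x,r_x)$
are free. Vitali's covering lemma provides disjoint balls $U_i$ among them,
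such that each $B(x,r_x)$ meets some $U_i$ with $r_i\ge\frac12r_x$.
Then $x\in3U_i$, and so $|x|\simeq|x_i|$. Hence
$r_x^{sp}|x|^{-\sigma}\lesssim\sum_ir_i^{sp}|x_i|^{-\sigma}\chi_{3U_i}(x)$,
and it remains to integrate over $A\cap\Om$.
\end{proof}

\section{A comparison lemma}\label{sect-comp}

The next lemma turns a small additive error in a comparison into a small
multiplicative one. It is important that the two errors are of the same order,
and that $\eps_0$ is independent of $\Om$. We let
\[
N(f)=\esssup_{B_1}|f|+T(f;B_1)^{1/(p-1)}.
\]

\begin{lem}\label{lem-comp}
For each $M\ge1$ there is $\eps_0\in(0,1)$ with the following property.
Let $0<\eps\le\eps_0$, $u\in\Sub(B_1)$ and $v\ge0$, with $\LL v\ge1$ in
$B_1\cap\Om$. If
\[
N(v)+[u]_{B_1}+[v]_{B_1}\le M\quad\text{and}\quad N((u-v)_+)\le M\eps,
\]
then $u\le(1+\eps)v$ a.e.\ in $B_{1/2}$.
\end{lem}

\begin{proof}
In this proof, constants may depend on $M$, but not on $\eps$ or $j$.
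For $j\ge0$, let
\[
c_j=1+\eps(1-2^{-j}),\quad w_j=(u-c_jv)_+,\quad E_j=\{w_j>0\},\quad
r_j=\tfrac12+2^{-j-1},\quad D_j=B_{r_j}.
\]
Then $w_j$ decreases with $j$. Also put $S=|\delta u|+|\delta v|$ and
\[
a_j=\delta u-c_j\delta v,\qquad\Phi_j=J(\delta u)-J(c_j\delta v),\qquad
P_j=\Phi_j\,\delta w_j\simeq S^{p-2}|a_j|\,|\delta w_j|,
\]
where we used~\eqref{eq-J}. It suffices to show that
\[
X_j:=\iint_{D_j\times D_j}P_j\,d\nu+\int_{D_j}w_j\,dx\to0,
\quad\text{as }j\to\infty.
\]

\emph{Step} 1. \emph{Pointwise estimates.} We claim that for $j\ge2$,
\begin{align}
|\delta w_j|^p&\lesssim4^j\eps^{-2}(P_j+P_{j-1}+P_{j-2}),\label{eq-pw1}\\
|\Phi_j|&\lesssim2^j\eps^{-(p-1-q)/p}(P_{j-1}+P_{j-2})^{1-1/p}
\quad\text{on }E_j\times E_j.\label{eq-pw2}
\end{align}
Since $a_{i-1}-a_i=2^{-i}\eps\,\delta v$, two consecutive levels control $S$:
\begin{equation}\label{eq-S}
S\lesssim2^i\eps^{-1}(|a_i|+|a_{i-1}|).
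\end{equation}
Let $Q=P_{j-1}+P_{j-2}$. On $E_{j-1}\times E_{j-1}$ we have $\delta w_i=a_i$
for $i<j$. Hence \eqref{eq-S} and the identity
$a_j=\frac32a_{j-1}-\frac12a_{j-2}$ give
\begin{equation}\label{eq-Q}
S^p\lesssim4^j\eps^{-2}Q\quad\text{and}\quad S^{p-2}a_j^2\lesssim Q
\quad\text{on }E_{j-1}\times E_{j-1}.
\end{equation}
For~\eqref{eq-pw1} we may assume that $x\in E_j$. Note that $|\delta w_j|\le2S$.
If $y\in E_{j-1}$, then \eqref{eq-Q} applies. Otherwise
$\delta w_{j-1}\ge\delta w_j>0$, and \eqref{eq-S} gives
$P_j+P_{j-1}\gtrsim2^{-j}\eps S^{p-1}\delta w_j$. This proves~\eqref{eq-pw1}.

If $p\le2$, then $|\Phi_j|^{p/(p-1)}\lesssim|\Phi_j|\,|a_j|\lesssim Q$ on
$E_j\times E_j$. If $p>2$, then
$|\Phi_j|\lesssim Q^{1/2}S^{(p-2)/2}\lesssim(2^j/\eps)^{(p-2)/p}Q^{1-1/p}$ there.
This proves~\eqref{eq-pw2}.

\medskip
\emph{Step} 2. \emph{Testing the equations.}
For $j\ge1$, let $0\le\eta_j\le1$ be $2^{j+2}$-Lipschitz, with $\eta_j=1$ on
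$D_j$ and $\eta_j(x)=0$ for $|x|\ge\frac12(r_j+r_{j-1})$.
As $0\le\eta_jw_j\le\eta_ju$, we can test with $\eta_jw_j$ and obtain
\[
\iint\Phi_j\,\delta(\eta_jw_j)\,d\nu+\int\eta_jw_j\,dx\le0.
\]
If $a_j\ge0$, then $w_j(x)\ge w_j(y)$, and we write
$\delta(\eta_jw_j)=\eta_j(x)\,\delta w_j+w_j(y)\,\delta\eta_j$.
With $m_j=\min\{w_j(x),w_j(y)\}$, symmetry therefore gives
\begin{equation}\label{eq-test}
\iint_{D_j\times D_j}P_j\,d\nu+\int\eta_jw_j\,dx
\le I_j+2\int\eta_j(x)\int_{D_{j-1}^c}|\Phi_j|m_jk\,dy\,dx,
\end{equation}
where $I_j=\iint_{D_{j-1}\times D_{j-1}}|\Phi_j|m_j|\delta\eta_j|\,d\nu$.

Only pairs $x,y\in E_j$ with $x\in\supp\eta_j$ contribute to the last term,
and for them $a_j=\delta w_j$. If $y\notin B_1$, then $|x-y|\simeq1+|y|$ and,
by~\eqref{eq-J},
\[
|\Phi_j|m_j\lesssim(1+v(y)+w_0(y))^{p-1-q}(\eps+w_0(y))^qw_j(x).
\]
If $y\in D_i\setm D_{i+1}$ with $0\le i\le j-2$, then $|x-y|\gtrsim2^{-i}$ and
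\[
|\Phi_j|m_j\lesssim\max\{w_j(x),w_j(y)\}^qm_j\le w_j(x)w_i(y)^q.
\]
By H\"older's inequality, the last term in~\eqref{eq-test} is thus at most
$t_j\int\eta_jw_j\,dx$, where
\[
t_j=C\eps^q+C\sum_{i=1}^{j-2}2^{i\sigma}X_i^q .
\]
Consequently,
\begin{equation}\label{eq-XI}
X_j\le2I_j\quad\text{if }t_j\le\tfrac12.
\end{equation}

\emph{Step} 3. \emph{Estimating $I_j$.}
Since $|\Phi_j|\lesssim S^{p-1}$ and $m_j\lesssim\eps$ on $B_1\times B_1$,
H\"older's inequality gives $I_j\lesssim2^j\eps$.
Now let $j\ge4$, $Y_j=X_{j-1}+X_{j-2}+X_{j-3}$ and $w=w_{j-1}$, and take all
norms over $D_{j-1}$. By~\eqref{eq-pw2},
\[
I_j\lesssim4^j\eps^{-(p-1-q)/p}Y_j^{1-1/p}\|w\|_{L^p}.
\]
We have $\|w\|_{L^1}\le Y_j$, and hence
$\|w\|_{L^p}^p\lesssim\eps^{p-1}Y_j$.
By~\eqref{eq-pw1} and the Sobolev inequality,
$\|w\|_{L^{p^*}}^p\lesssim4^j\eps^{-2}Y_j$ for some $p^*>p$.
Interpolation between $L^1$ and $L^{p^*}$ then yields
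$\|w\|_{L^p}^p\lesssim4^j\eps^{-2}Y_j^{1+\beta}$, with $\beta=\beta(n,s,p)>0$.
The geometric mean of these two bounds for $\|w\|_{L^p}^p$, with weight
$\vartheta=q/(p+1)$ on the second, contains exactly the power $\eps^{p-1-q}$.
So $\eps$ cancels, and
\[
I_j\lesssim16^jY_j^{1+\alpha},\quad\text{where }\alpha=\beta\vartheta/p.
\]

\emph{Step} 4. \emph{Iteration.}
Fix $A$ with $A^\alpha\ge16$ and $A^q\ge2^{\sigma+1}$. We show that
$X_j\le\eps^{1/2}A^{-j}$ for all $j\ge1$, provided that $\eps_0$ is small.
If this holds for all smaller positive indices, then
$t_j\le C\eps^{q/2}\le\frac12$, and \eqref{eq-XI} applies.
Step~3 gives $X_j\le C\eps$ if $j\le3$, and
$X_j\le C\eps^{\alpha/2}\eps^{1/2}A^{-j}$ if $j\ge4$.
Both bounds suffice when $\eps_0$ is small.
\end{proof}

For $(-\Delta)^s$, the following factorization is due to
Bogdan--Kulczycki--Kwa\'snicki \cite[Lemma~7]{BKK}.

\begin{prop}\label{prop-fact}
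Let $B$ be a ball.
\begin{enumerate}
\item\label{f-a} If $0\le u\in\Wloc(2B)\cap\Lt$ is a supersolution in
$B\cap\Om$, then $u^{p-1}\gtrsim T(u;B)\tau_B^{p-1}$ a.e.
\item\label{f-b} If $u\in\Sub(2B)$, then
$u^{p-1}\lesssim T(u;B)\tau_B^{p-1}$ a.e.\ in $\frac12B$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $B=B_1$ and $T(u;B)=1$. Let $\tau=\tau_B$.

\ref{f-a} Fix $l\simeq1$ so small that $F=\{u>4l\}$ satisfies
$T(u\chi_F;B)\ge\frac12$. Let $a>0$ be so small that $a\tau\le l$, and put
$\phi=(a\tau-u)_+\in\Vo(B\cap\Om)$ and $\Phi=J(a\delta\tau)-J(\delta u)$.
Then $\Phi\,\delta\phi\ge0$. If $\phi(x)>0$ and $y\in F$, then $\phi(y)=0$ and
$\Phi\ge J(u(y)-l)-J(l)\gtrsim u(y)^{p-1}$. Hence
\[
a^{p-1}\int\phi\,dx\ge\iint\Phi\,\delta\phi\,d\nu
\gtrsim\int\phi(x)\int_Fu(y)^{p-1}k\,dy\,dx\gtrsim\int\phi\,dx .
\]
So $\phi=0$ a.e.\ for a sufficiently small $a\simeq1$.

\ref{f-b} By Lemmas~\ref{lem-sup} and~\ref{lem-torsion}\ref{t-a}, we can apply
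Lemma~\ref{lem-comp} to $\eps_0u$ and $\tau$, with $M\simeq1$.
Thus $\eps_0u\le2\tau$ a.e.\ in $\frac12B$.
\end{proof}

\begin{remark}\label{rmk-pos}
If $2B\subset\Om$, then \ref{f-b} with $u\equiv1$ shows that $\tau_B$ is bounded
away from zero in $\frac12B$. By~\ref{f-a}, an $\LL$-harmonic function in $\Om$
which is nonnegative in $\Rn$ is therefore either zero a.e., or positive
throughout $\Om$.
\end{remark}

\begin{lem}\label{lem-improve}
For $0<\theta,\kappa<1$ there are $t,\eps_1>0$ with the following property.
Let $u,v\in\Sub(2B)$ be solutions in $2B\cap\Om$, such that $u\le v$ a.e.\ in
$\Rn$ and
\[
T(v\chi_{\{u\le\theta v\}};B)\ge\kappa T(v;B).
\]
Then $(1+\eps_1)u\le v$ a.e.\ in $tB$.
\end{lem}

\begin{proof}
Here constants may depend on $\theta$ and $\kappa$.
Let $B=B_1$ and $T(v;B)=1$. By Lemma~\ref{lem-sup}, $v\lesssim1$ in $B$ and
$[u]_B+[v]_B\lesssim1$. So we can fix $l>0$ and $0<t\le\frac14$ such that
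\[
F=\{y\notin B_{4t}:u(y)\le\theta v(y)\text{ and }v(y)\ge l\}
\]
satisfies $T(v\chi_F;B)\ge\frac12\kappa$. Let $\tilde v=u$ in $F$ and
$\tilde v=v$ elsewhere. For $0\le\phi\in C_c^\infty(B_{2t}\cap\Om)$ we have
$\E(v,\phi)=0$, and thus by~\eqref{eq-gain},
\[
\E(\tilde v,\phi)
=2\int\phi(x)\int_F\bigl(J(v(x)-u(y))-J(v(x)-v(y))\bigr)k\,dy\,dx
\gtrsim\int\phi\,dx.
\]
Moreover, $((1+3\eps)u-\tilde v)_+\le3\eps\tilde v$. After dilating $B_{2t}$ to
the unit ball and multiplying both functions by the same constant, we can
apply Lemma~\ref{lem-comp} to $(1+3\eps)u$ and $\tilde v$, with $M\simeq1$.
For a small $\eps\simeq1$, it gives $(1+3\eps)u\le(1+\eps)v$ a.e.\ in $B_t$.
Since $(1+\eps)^2\le1+3\eps$, we can take $\eps_1=\eps$.
\end{proof}

\section{Inaccessible points and removable singularities}\label{sect-inacc}

We now derive the linear inequality mentioned in the introduction. Its kernel
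is quasimetric, and \eqref{eq-3G} below is the familiar device for such
kernels, see e.g.\ Kalton--Verbitsky~\cite{KV}.

\begin{lem}\label{lem-absorb}
There is $\eps_2>0$ with the following property. Let $K\ne\varnothing$ be
compact, $d=\dist(\,\cdot\,,K)$ and $u\in\Sub(G)$. Let $A\subset K^c$ and $A'$ be
open sets such that $B(x,d(x))\subset G$ and $B(x,\frac12d(x))\subset A'$ for
all $x\in A$. If $W_z(A')\le\eps_2$ for all $z\in K$, then
\[
u(x)^{p-1}\lesssim d(x)^{sp}\,T(u\chi_{A^c};B(x,d(x)))
\quad\text{for a.e.\ }x\in A.
\]
\end{lem}

\begin{proof}
Let $f=u^{p-1}$, $d\mu=\chi_{A'}\min\{\rho,d\}^{sp}\,dy$,
\[
\Gamma(x,y)=(|x-y|+d(x)+d(y))^{-\sigma}
\quad\text{and}\quad h(x)=\int_{\Rn}\Gamma(x,y)f(y)\,dy.
\]
For $x\notin K$ we have $h(x)\simeq T(u;B(x,d(x)))<\infty$.

Choose a maximal family of disjoint balls $B(x_i,\frac1{10}d(x_i))$ with
$x_i\in A$, and let $U_i=B(x_i,\frac12d(x_i))$. Then the balls $\frac12U_i$
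cover $A$, while the balls $U_i$ have bounded overlap. On $U_i$, each of the
functions $d$, $h$ and $\Gamma(x,\cdot\,)$ is comparable to its value at $x_i$.
Proposition~\ref{prop-fact}\ref{f-b} and Lemma~\ref{lem-torsion}\ref{t-c} give
$\int_{\frac12U_i}f\,dy\lesssim h(x_i)\mu(U_i)$. Summing over $i$, we get
\begin{equation}\label{eq-linear}
\int_A\Gamma(x,y)f(y)\,dy\lesssim\int\Gamma(x,y)h(y)\,d\mu(y),
\quad x\notin K.
\end{equation}

If $x\in\Rn$ and $z\in K$ is nearest to $x$, then
$\Gamma(x,y)\le|y-z|^{-\sigma}$ and $d(y)\le|y-z|$. Thus
$\int\Gamma(x,y)\,d\mu(y)\le W_z(A')\le\eps_2$.
Since $\Gamma^{-1/\sigma}$ satisfies the triangle inequality,
\begin{equation}\label{eq-3G}
\Gamma(x,y)\Gamma(y,x')\le2^\sigma\Gamma(x,x')(\Gamma(x,y)+\Gamma(x',y)).
\end{equation}
Integrating this against $d\mu(y)\,f(x')\,dx'$ shows that the last integral
in~\eqref{eq-linear} is at most $2^{\sigma+1}\eps_2h(x)$.
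For small $\eps_2$, the left-hand side of~\eqref{eq-linear} is therefore at
most $\frac12h(x)$. As $h(x)$ is finite, it follows that
\[
h(x)\le2\int_{A^c}\Gamma(x,y)f(y)\,dy,\quad x\notin K.
\]
Finally, $f\lesssim d^{sp}h$ a.e.\ in $A$, by Lemma~\ref{lem-sup} applied to
the balls $U_i$.
\end{proof}

\begin{cor}\label{cor-decay}
Let $K$ be compact, $x_0\in K$ and $B=B(x_0,r)$. Assume that
$u\in\Sub(2B\setm K)$, that $u=0$ a.e.\ in $K$, and that $W_z(2B)\le\eps_2$ for
all $z\in K$. Then $u^{p-1}\le C\dist(\,\cdot\,,K)^{sp}$ a.e.\ in $\frac12B$,
with $C$ depending also on $u$ and $B$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem-absorb} with $A=B\setm K$ and $A'=2B$. Since
$u\chi_{A^c}=u\chi_{B^c}$ a.e., the tail there is bounded for $x\in\frac12B$.
\end{proof}

\begin{thm}\label{thm-local}
Let $G$ be open and let $K\subset G\cap\bdy\Om$ be relatively closed in $G$.
Assume that $K$ has no accessible points. If $u\in\Sub(G\setm K)$ and $u=0$
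a.e.\ in $K$, then $u\in\Sub(G)$.
\end{thm}

\begin{proof}
Delete from $K$ all points having a neighbourhood $U\subset G$ such that
$u\in\Sub(U)$. The hypotheses remain valid, and we must show that
$K=\varnothing$. Suppose not. By Fatou's lemma, the sets
\[
K_j=\{z\in K:W_z(B(z,1/j))\le\eps_2\},\quad j=1,2,\dots,
\]
are relatively closed in $K$. They cover $K$, since its points are
inaccessible. As $K$ is locally compact, Baire's theorem provides $j$ and a
ball $B=B(x_0,r)$, with $x_0\in K$, $4r\le1/j$ and $2B\Subset G$, such that
$K':=K\cap\overline{2B}\subset K_j$.
Corollary~\ref{cor-decay}, applied to $K'$, gives
\[
u^{p-1}\le C\dist(\,\cdot\,,K')^{sp}\quad\text{a.e.\ in }\tfrac12B.
\]
For $t>0$, the function $u_t=(u-t)_+$ is thus zero a.e.\ near each point of
$K\cap\frac12B$. It also belongs to $\Sub(G\setm K)$, by Lemma~\ref{lem-sub},
and hence to $\Sub(\frac12B)$. By Lemma~\ref{lem-sup}, $u_t$ is bounded in
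$\Wsp(\frac14B)$, uniformly in $t$. For $\eta\in\Lipc(\frac14B)$, it follows
that $\eta u$ is the weak limit of $\eta u_t\in\Vo(\Om)$, as $t\to0$.
So $u\in\Sub(\frac14B)$, which contradicts $x_0\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-max}]
Let $x_0$ be inaccessible and $l>g(x_0)$. Choose a ball $G\ni x_0$ in which
$g<l$. The subsolution $w=(u-l)_+$ is zero a.e.\ in $G\setm\Om$.
Let $K$ be the set of points in $G\cap\bdy\Om$ having no neighbourhood in which
$w=0$ a.e. Then $w\in\Sub(G\setm K)$, and $K$ has no accessible points,
by~\eqref{eq-limsup}. Hence $w\in\Sub(G)$, by Theorem~\ref{thm-local}.
Corollary~\ref{cor-decay}, applied to $\{x_0\}$ and a small ball, shows that $w$
has essential limit $0$ at $x_0$. Letting $l\to g(x_0)$ proves
\eqref{eq-limsup} at $x_0$.

If $g\equiv0$ and $l>0$, then $w=(u-l)_+$ is therefore zero a.e.\ outside a
compact subset of $\Om$. So $[w]^p\lesssim\E(u,w)\le0$, i.e.\ $u\le l$ a.e.
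\end{proof}

We also record the relation to the classification in~\cite{BBK2}. There, the
data $g$ belong to the space $V^{s,p}(\Om)$ of functions with $g|_\Om\in L^p(\Om)$
and $\iint_{\Om\times\Rn}|\delta g|^p\,d\nu<\infty$, and $Hg$ is the
$\LL$-harmonic function in $\Om$ with $Hg-g\in\Vo(\Om)$. A point
$x_0\in\bdy\Om$ is \emph{regular} if $Hg(x)\to g(x_0)$, as $\Om\ni x\to x_0$,
for all such $g$ which are continuous in $\Rn$.

\begin{prop}\label{prop-reg}
If $\Om$ is bounded, then each inaccessible point $x_0$ is regular.
\end{prop}

\begin{proof}
Let $g$ be as above and $l>g(x_0)$. In a ball $G\ni x_0$ where $g<l$, we have
$(Hg-l)_+\le(Hg-g)_+$, and thus $(Hg-l)_+\in\Sub(G)$.
By Corollary~\ref{cor-decay}, $\limsup_{\Om\ni x\to x_0}Hg(x)\le l$.
Now let $l\to g(x_0)$, and repeat the argument for $-g$.
\end{proof}

\section{Accessible points}\label{sect-acc}

\emph{In this section, $\Om$ is bounded and $x_0=0\in\bdy\Om$. We let $\HH^+$
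be the set of functions in $\HH(\{0\})$ which are positive in $\Om$.}

\medskip

By Remark~\ref{rmk-pos}, $\HH^+$ contains every nonnegative nonzero function in
$\HH(\{0\})$. The difficulty in constructing such a function is that normalized
potentials may concentrate at the pole. Accessibility prevents this.

\begin{prop}\label{prop-exist}
If $0$ is accessible, then $\HH^+\ne\varnothing$.
\end{prop}

\begin{proof}
Choose closed balls $F_j\subset\Om\cap B_{1/j}$, and minimize $\E(u,u)$ over all
$u\in\Vo(\Om)$ with $u\ge1$ a.e.\ in $F_j$. The minimizer is a nonnegative
supersolution in $\Om$ and a solution in $\Om\setm F_j$. Let $u_j$ be the
positive multiple of it with $T(u_j;B_1)=1$. Since $\Om$ is bounded,
$\int u_j^{p-1}\,dx\le C_\Om$.

Let $0<r<1$ and take the balls $U_i$ from Lemma~\ref{lem-balls}, with
$A=B_1\setm B_r$. Then
$T(u_j;U_i)\gtrsim|x_i|^{-\sigma}\int_{B_r}u_j^{p-1}\,dx$. By
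Proposition~\ref{prop-fact}\ref{f-a} and Lemma~\ref{lem-torsion}\ref{t-b},
\[
C_\Om\ge\sum_i\int_{U_i}u_j^{p-1}\,dx\gtrsim\sum_ir_i^\sigma T(u_j;U_i)
\gtrsim W_0(B_1\setm B_r)\int_{B_r}u_j^{p-1}\,dx .
\]
As $0$ is accessible, $\sup_j\int_{B_r}u_j^{p-1}\,dx\to0$ when $r\to0$.
Lemma~\ref{lem-cpt}, with $G_j=\{x:|x|>1/j\}$, now provides a function having a
representative in $\HH^+$.
\end{proof}

For uniqueness we need to carry an inequality from an annulus to everything
outside it. The usual comparison principle does not do this, since the
inequality may fail in the hole. We use the following substitute.

\begin{lem}\label{lem-gap}
Let $u\in\HH^+$, and let $v$ be a positive constant or belong to $\HH^+$.
Assume that $R\ge1$, that $u\le v$ in $B_{2R}\setm B_1$, and that
\begin{equation}\label{eq-gap}
\int_{B_R}\bigl(J(v(x)-u(y))-J(v(x)-v(y))\bigr)k(x,y)\,dy>0
\quad\text{for a.e.\ }x\notin B_{2R}.
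\end{equation}
Then $u\le v$ outside $B_1$.
\end{lem}

\begin{proof}
The function $\phi=(u-v)_+\chi_{B_1^c}$ is zero in $B_{2R}$, and so it equals
$\eta(u-v)_+$ for some $\eta\in\Lipc(\Rn\setm\{0\})$. Thus it is an admissible
test function, and
$\iint(J(\delta u)-J(\delta v))\,\delta\phi\,d\nu=0$.
The integrand is nonnegative on $B_R^c\times B_R^c$ and zero on $B_R\times B_R$.
Hence
\[
\int\phi(x)\int_{B_R}(J(\delta u)-J(\delta v))k\,dy\,dx\le0.
\]
Where $\phi(x)>0$ we have $u(x)>v(x)$, and the inner integral is then positive,
by~\eqref{eq-gap}. So $\phi=0$.
\end{proof}

\begin{lem}\label{lem-prop}
There is $L\ge1$, and for each $0<\theta<1$ there is $\eps_3>0$, with the
following property. Let $u,v\in\HH^+$ be such that $u\le v$ in
$B_{2L}\setm B_1$,
\[
T(v;B_1)=1,\quad T(v\chi_{\{u\le\theta v\}};B_1)\ge\tfrac12
\quad\text{and}\quad T((u-v)_+;B_1)\le\eps_3.
\]
Then $u\le v$ outside $B_1$.
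\end{lem}

\begin{proof}
We first show that $v\lesssim1$ outside $B_1$. In $B_2\setm B_1$ this follows
from Lemma~\ref{lem-sup}. Moreover, $J(l-t)\ge cl^{p-1}-Ct^{p-1}$ for $l,t\ge0$,
and $k(x,y)\simeq|x|^{-\sigma}$ when $|x|\ge2|y|$. Since
$\int_{B_1}v^{p-1}\,dy\lesssim1$, we get for a large $l\simeq1$ that
\[
\int_{B_1}J(l-v(y))k(x,y)\,dy>0\quad\text{if }|x|\ge2.
\]
Lemma~\ref{lem-gap}, applied to $v$ and $l$ with $R=1$, shows that $v\le l$
outside $B_1$.

We can therefore fix $L\simeq1$ so large that
$T(v\chi_{B_L^c};B_1)+T(1/L;B_1)\le\frac14$. Then
\[
\int_Fv^{p-1}\,dy\ge\tfrac14,\quad\text{where }
F=\{y\in B_L:u(y)\le\theta v(y)\text{ and }v(y)\ge1/L\}.
\]
Let $|x|\ge2L$ and $w=(u-v)_+$. By~\eqref{eq-gain}, the difference
in~\eqref{eq-gap} is at least $c_\theta v(y)^{p-1}$ for $y\in F$.
By~\eqref{eq-J}, it is at least $-C(1+v(y)+w(y))^{p-1-q}w(y)^q$ for all $y$.
By H\"older's inequality, the integral in~\eqref{eq-gap}, with $R=L$, is thus
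at least
\[
|x|^{-\sigma}(c'_\theta-C\eps_3^{q/(p-1)}).
\]
This is positive for small $\eps_3$, and Lemma~\ref{lem-gap} applies.
\end{proof}

\begin{prop}\label{prop-unique}
If $u,v\in\HH^+$, then $u/v$ is constant in $\Om$.
\end{prop}

\begin{proof}
\emph{Step} 1. \emph{The quotient is bounded away from $0$ and $\infty$.}
Assume first that $T(u;B_1)=T(v;B_1)=1$. For the balls
\begin{equation}\label{eq-balls}
B=B(z,\tfrac12),\quad1\le|z|\le2L,
\end{equation}
we have $0\notin2B$ and $T(\,\cdot\,;B)\simeq T(\,\cdot\,;B_1)$.
Proposition~\ref{prop-fact} thus gives $u\lesssim v$ in $B_{2L}\setm B_1$.
For $c>0$,
\[
T(v\chi_{\{cu>v/2\}};B_1)\le(2c)^{p-1}\quad\text{and}\quad
T((cu-v)_+;B_1)\le c^{p-1}.
\]
So for a small $c\simeq1$, Lemma~\ref{lem-prop} with $\theta=\frac12$ shows that
$cu\le v$ outside $B_1$. By symmetry and scaling, we conclude for general
$u,v\in\HH^+$ and $r>0$ that
\[
\Bigl(\frac uv\Bigr)^{p-1}\simeq\frac{T(u;B_r)}{T(v;B_r)}
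\quad\text{in }\Om\setm B_r.
\]
Any two points of $\Om$ lie outside some $B_r$, which proves the claim.

\medskip
\emph{Step} 2. \emph{Normalization.}
Suppose that $u/v$ is not constant. We may assume that $\sup_\Om u/v=1$ and
$\inf_\Om u/v=\theta^2$, where $0<\theta<1$. Consider the condition
\begin{equation}\label{eq-half}
T(v\chi_{\{u\le\theta v\}};B_r)\ge\tfrac12T(v;B_r).
\end{equation}
If it fails, then
\[
T(u\chi_{\{u>\theta v\}};B_r)\ge T(\theta v\chi_{\{u>\theta v\}};B_r)
\ge T(\theta v\chi_{\{u\le\theta v\}};B_r)\ge T(u\chi_{\{u\le\theta v\}};B_r),
\]
and so it holds with $(u,v)$ replaced by $(\theta^2v,u)$. The quotient of this
pair has the same supremum and infimum. We may therefore assume that
\eqref{eq-half} holds for arbitrarily small $r$.

\medskip
\emph{Step} 3. \emph{Improving the supremum.}
Fix such an $r$, rescale it to $1$, and multiply $u$ and $v$ by a common
constant so that $T(v;B_1)=1$. Lemma~\ref{lem-improve}, applied to the
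balls~\eqref{eq-balls} with $\kappa\simeq1$, gives $(1+\eps_1)u\le v$ in
$B_{2L}\setm B_1$. Let $\theta'=\frac12(1+\theta)$ and choose $0<\eps\le\eps_1$
so that $(1+\eps)\theta\le\theta'$ and $\eps^{p-1}\le\eps_3(\theta')$.
Since $((1+\eps)u-v)_+\le\eps v$, Lemma~\ref{lem-prop} applies to $(1+\eps)u$
and $v$. In the original scale, it says that $(1+\eps)u\le v$ outside $B_r$.
Here $\eps$ is independent of $r$, so letting $r\to0$ contradicts
$\sup_\Om u/v=1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-remove}]
Assume that $K$ has no accessible points and that $u\in\HH(K)$. Then
$u_\pm\in\Sub(\Rn\setm K)$, and hence $u_\pm\in\Sub(\Rn)$, by
Theorem~\ref{thm-local}. So $u\in\Vo(\Om)$, and testing with $u$ shows that
$u\equiv0$. In particular, Theorem~\ref{thm-main}\ref{m-a} holds.
Theorem~\ref{thm-main}\ref{m-b} follows from Propositions~\ref{prop-exist}
and~\ref{prop-unique}. It also gives the remaining implication in
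Theorem~\ref{thm-remove}, as $\HH(\{x_0\})\subset\HH(K)$ when $x_0\in K$.
\end{proof}

\begin{remark}\label{rmk-sharp}
Let $u\in\HH^+$ and $z\in\bdy\Om\setm\{0\}$. By Proposition~\ref{prop-fact},
$u\le Cu_1$ near $z$, where $u_1$ is the potential from the proof of
Proposition~\ref{prop-exist}. Regularity is a local property, by the Wiener
criterion~\cite{KLL}, so $u_1$ and $u$ tend to $0$ at $z$ if $z$ is regular.
Thus, when all boundary points are regular, Theorem~\ref{thm-max} fails as soon
as one accessible point is exempted from the hypothesis.
\end{remark}

\section{The point at infinity}\label{sect-infty}

\emph{In this section, $\Om$ is unbounded.}

\begin{proof}[Proof of Theorem~\ref{thm-infty}]
\ref{i-a} Let $u$ be a subsolution as in the statement, so that
$u_+\in\Sub(\Rn)$. Choose $R$ with $W_0(B_R^c)\le\eps_2$.
Lemma~\ref{lem-absorb}, with $K=\{0\}$, $A=\{x:|x|>2R\}$ and $A'=\{x:|x|>R\}$,
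yields
\[
u_+(x)^{p-1}\lesssim|x|^{-n}\int_{B_{2R}}u_+^{p-1}\,dy
\quad\text{for a.e.\ }x\in A.
\]
For $t>0$, the function $w=(u-t)_+$ is thus zero a.e.\ outside a ball, and
belongs to $\Vo(\Om)$. Hence $[w]^p\lesssim\E(u_+,w)\le0$, and so $u\le0$ a.e.
If $u\in\HH(\infty)$, this applies to both $u$ and $-u$.

\ref{i-b} Choose nonzero $0\le g_j\in C_c^\infty(\Rn\setm\overline B_j)$, and
let $u_j\ge0$ be the solution in $\Om\cap B_j$ with
$u_j-g_j\in\Vo(\Om\cap B_j)$. After multiplication by a constant,
$T(u_j;B_1)=1$. Let $R>1$ and $j>2R$, and take the balls $U_i\subset B_j$ from
Lemma~\ref{lem-balls}, with $A=B_R\setm B_1$. Then
$T(u_j;U_i)\gtrsim T(u_j\chi_{B_R^c};B_1)$. By
Proposition~\ref{prop-fact}\ref{f-a} and Lemma~\ref{lem-torsion}\ref{t-b},
\[
1\gtrsim\sum_i|x_i|^{-\sigma}\int_{U_i}u_j^{p-1}\,dx
\gtrsim W_0(B_R\setm B_1)\,T(u_j\chi_{B_R^c};B_1).
\]
Since $W_0(B_R\setm B_1)\to\infty$, as $R\to\infty$, Lemma~\ref{lem-cpt} applies
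with $G_j=B_j$. Together with Remark~\ref{rmk-pos}, it gives a function in
$\HH(\infty)$ which is positive in $\Om$.

Finally, let $u,v\in\HH(\infty)$ be nonnegative and nonzero, and hence positive
in $\Om$. By Proposition~\ref{prop-fact},
$(u/v)^{p-1}\simeq T(u;B_r)/T(v;B_r)$ in $\Om\cap B_{r/2}$ for all $r>0$.
So $u/v$ is bounded away from $0$ and $\infty$. If it is not constant, then as
in Step~2 of the proof of Proposition~\ref{prop-unique} we may assume that
$\sup_\Om u/v=1$ and that \eqref{eq-half} holds for arbitrarily large $r$.
For such $r$, Lemma~\ref{lem-improve} gives $(1+\eps_1)u\le v$ in $B_{tr}$.
Letting $r\to\infty$ leads to a contradiction.
\end{proof}

\section{Examples and dependence on $(s,p)$}\label{sect-ex}

\emph{In this section, $\Om$ is again bounded.}

\medskip

Assume that there is $c>0$ such that
\begin{equation}\label{eq-cdc}
\csp(\overline B\setm\Om,2B)\ge cr^{n-sp}
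\quad\text{whenever }B=B(x,r)\text{ and }\tfrac12B\not\subset\Om.
\end{equation}
This is automatic when $sp>n$, as points then have positive capacity.
It holds for all $(s,p)$ if $|B\setm\Om|\ge c'|B|$ for these balls.
By Theorem~\ref{thm-main}, we may take $\gamma\le c$, and then
$\dist(\,\cdot\,,\Om^c)\le\rho\le2\dist(\,\cdot\,,\Om^c)$.
So under~\eqref{eq-cdc}, a point $x_0\in\bdy\Om$ is accessible if and only if
\begin{equation}\label{eq-dist}
\int_\Om\frac{\dist(x,\Om^c)^{sp}}{|x-x_0|^{n+sp}}\,dx=\infty.
\end{equation}

\begin{example}
Let $n\ge2$, $a>0$, $f(t)=t(\log(1/t))^{-a}$ and
\[
\Om=\{(x',x_n):0<x_n<\tfrac12\text{ and }|x'|<f(x_n)\}.
\]
Then \eqref{eq-cdc} holds. For $x_0=0$, the integral in~\eqref{eq-dist}
diverges together with $\int_0^{1/2}(f(t)/t)^{n-1+sp}\,dt/t$. Hence the tip is
the pole of a nontrivial solution if and only if $a(n-1+sp)\le1$.
The tip is regular for all $(s,p)$, so both kinds of regular points occur for
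every $(s,p)$.
\end{example}

The last example shows that the capacity in~\eqref{eq-rho} cannot be dispensed
with, and that removable sets can be large.

\begin{example}\label{ex-shells}
Let $\Om=B_1\setm\bigcup_{j=2}^\infty\bdy B_{1-1/j}$ and $K=\bdy B_1$.
A sphere has zero capacity if and only if $sp\le1$, see
Adams--Hedberg~\cite[Theorems~5.1.9 and~5.1.13]{AH} and
\cite[Remark~8.2]{BBK2}.

If $sp\le1$, then $\rho(x)\ge1-|x|$ in $\Om$, and every point of $K$ is
accessible. If $sp>1$, then \eqref{eq-cdc} holds. Since
$\dist(x,\Om^c)\lesssim(1-|x|)^2\le|x-x_0|^2$ for $x\in\Om$ and $x_0\in K$, the
integral in~\eqref{eq-dist} converges. So in this case $\HH(K)=\{0\}$, although
$K$ has positive capacity and $\Om$ has full measure in the ball.
\end{example}

\begin{thebibliography}{99}

\bibitem{AH} {\sc Adams, D. R.} and {\sc Hedberg, L. I.},
\emph{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

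\bibitem{Ben} {\sc Benedicks, M.},
Positive harmonic functions vanishing on the boundary of certain domains in
$\mathbf{R}^n$, \emph{Ark. Mat.} {\bf 18} (1980), 53--72.

\bibitem{vdBC} {\sc van den Berg, M.} and {\sc Carroll, T.},
Hardy inequality and $L^p$ estimates for the torsion function,
\emph{Bull. Lond. Math. Soc.} {\bf 41} (2009), 980--986.

\bibitem{BQ} {\sc Biswas, R.} and {\sc Quaas, A.},
Fundamental solutions of the fractional $p$-Laplacian in cone-like domains,
with applications to Liouville-type theorems and global H\"older regularity,
{\tt arXiv:2611.07157}.

\bibitem{BBK2} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Kim, M.},
Semiregular and strongly irregular boundary points for nonlocal Dirichlet
problems, {\tt arXiv:2506.23188}.

\bibitem{BBK3} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Kim, M.},
Capacities, Wiener criteria and fine continuity for nonlocal nonlinear
equations, {\tt arXiv:2608.24418}.

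\bibitem{BKK} {\sc Bogdan, K., Kulczycki, T.} and {\sc Kwa\'snicki, M.},
Estimates and structure of $\alpha$-harmonic functions,
\emph{Probab. Theory Related Fields} {\bf 140} (2008), 345--381.

\bibitem{CT} {\sc Carleson, L.} and {\sc Totik, V.},
H\"older continuity of Green's functions,
\emph{Acta Sci. Math. (Szeged)} {\bf 70} (2004), 557--608.

\bibitem{CG} {\sc Carroll, T.} and {\sc Gardiner, S. J.},
Lipschitz continuity of the Green function in Denjoy domains,
\emph{Ark. Mat.} {\bf 46} (2008), 271--283.

\bibitem{DQ} {\sc Del Pezzo, L. M.} and {\sc Quaas, A.},
Large harmonic functions for the fractional $p$-Laplacian,
{\tt arXiv:2612.22168}.

\bibitem{DCKP} {\sc Di Castro, A., Kuusi, T.} and {\sc Palatucci, G.},
Local behavior of fractional $p$-minimizers,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 33} (2016), 1279--1299.

\bibitem{DNPV} {\sc Di Nezza, E., Palatucci, G.} and {\sc Valdinoci, E.},
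Hitchhiker's guide to the fractional Sobolev spaces,
\emph{Bull. Sci. Math.} {\bf 136} (2012), 521--573.

\bibitem{KV} {\sc Kalton, N. J.} and {\sc Verbitsky, I. E.},
Nonlinear equations and weighted norm inequalities,
\emph{Trans. Amer. Math. Soc.} {\bf 351} (1999), 3441--3497.

\bibitem{KLL} {\sc Kim, M., Lee, K.-A.} and {\sc Lee, S.-C.},
The Wiener criterion for nonlocal Dirichlet problems,
\emph{Comm. Math. Phys.} {\bf 400} (2023), 1961--2003.

\bibitem{KL-orlicz} {\sc Kim, M.} and {\sc Lee, S.-C.},
Supersolutions and superharmonic functions for nonlocal operators with Orlicz
growth, {\tt arXiv:2311.01246}.

\bibitem{KL-sing} {\sc Kim, M.} and {\sc Lee, S.-C.},
Singularities of solutions of nonlocal nonlinear equations,
{\tt arXiv:2410.13292}.

\bibitem{KSV} {\sc Kim, P., Song, R.} and {\sc Vondra\v{c}ek, Z.},
Accessibility, Martin boundary and minimal thinness for Feller processes in
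metric measure spaces, \emph{Rev. Mat. Iberoam.} {\bf 34} (2018), 541--592.

\bibitem{LN} {\sc Lewis, J. L.} and {\sc Nystr\"om, K.},
Boundary behavior and the Martin boundary problem for $p$ harmonic functions in
Lipschitz domains, \emph{Ann. of Math.} {\bf 172} (2010), 1907--1948.

\bibitem{Maz} {\sc Maz$'$ya, V.},
\emph{Sobolev Spaces with Applications to Elliptic Partial Differential
Equations}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{Ny} {\sc Nystr\"om, K.},
Boundary Harnack inequalities for the fractional $p$-Laplacian in Reifenberg
flat domains, {\tt arXiv:2610.21689}.

\end{thebibliography}

\end{document}
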